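# Optimal designs for simultaneous confidence bands of effective doses in drug combination studies

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a drug combination study, the dose combinations with a prescribed effect form a contour line of the response surface. Schürmeyer et al. (2025) proved an equivalence theorem for designs minimizing the $L_q$-norm, $1\le q<\infty$, of the pointwise prediction variance along this line. We extend their theorem to the exact asymptotic width of the narrowest *simultaneous* confidence band. The extension covers every confidence level, every $q\in[0,\infty]$ and singular information matrices. It applies to the effect along the contour and to the position of the contour itself. Their criterion is the limit in which the confidence level tends to one.

For every $q<0$, convexity of the design problem can fail. We also show that no sequential design, estimator or band shape improves asymptotically on the optimal value. In an Emax interaction model, every optimal design for the earlier criterion has efficiency zero for locating the contour, whereas a five-point design is optimal for this purpose.

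## 1 Introduction

When two drugs are given together, many dose combinations reach the same percentage of the maximal effect. Schürmeyer et al. (2025) call the resulting contour line a set of multivariate effective doses (MED). To obtain a narrow confidence band, they minimize the $L_q$-norm of the variance of the predicted effect over this set. Their main result is an equivalence theorem for $1\le q<\infty$, and they leave $q=\infty$ open.

Their criterion is a surrogate in two respects. It measures pointwise intervals, whose joint coverage changes with the design. It also measures the effect on the contour rather than the position of the contour.

Pointwise criteria are well understood. Dette and O'Brien (1999) study power means of the prediction variance, Dette and Schorning (2016) treat $L_q$- and supremum norms for comparing curves, and Pukelsheim (2006) gives the general duality theory. Adding $q=\infty$ to the pointwise criterion requires only these methods.

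Less is known about simultaneous coverage. Naiman (1984) optimizes the shape of a band for a fixed design. Coverage probabilities serve as design criteria for comparisons with a control (Bechhofer and Nocturne, 1972) and for Euclidean balls (Liski et al., 1999). Expected Gaussian suprema are used for linear bandits (see, e.g., Maiti et al., 2026). Closest to our aim, Kuriki and Wynn (2019) minimize a tube approximation to the critical value of a hyperbolic band, and find that their criterion is not convex.

We show that convexity holds when the exact coverage is used and the shape of the band is optimized together with the design. This leads to an equivalence theorem whose sensitivity function is a difference of two variances, one unconditional and one conditional on coverage. To our knowledge, no equivalence theorem for this criterion was previously available. We also prove that the optimal value is the best asymptotic width over all sequential procedures.

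The convexity comes from Gaussian geometry. For $q\ge1/2$ we use a common extension of Prékopa's theorem and the (B)-theorem of Cordero-Erausquin et al. (2004). Inequalities of this kind are due to Milman et al. (2026); see also Ammari (2026) and Cordero-Erausquin and Eskenazis (2025). We claim no novelty for this tool, and we prove the form needed here from classical results. Only simultaneous bands with $0\le q<1/2$ need more. For these we use the logarithmic Brunn–Minkowski inequality from the recent preprint of OpenAI (2026).

Section 2 introduces the model and the quantities to be estimated. Section 3 states the design theory, and Section 4 applies it to an Emax interaction model. All proofs are in the Appendix.

## 2 Modeling dose combination data

We observe
$$Y_i=\eta(z_i,\theta)+\varepsilon_i,\qquad i=1,\dots,N,$$
at dose combinations $z_i=(c_i,d_i)\in\mathcal Z=[0,c_{\max}]\times[0,d_{\max}]$, with independent $\mathcal N(0,\sigma^2)$ errors. The planning value $\theta$ is an interior point of the parameter set in $\mathbb R^m$, and $\vartheta$ denotes a variable parameter. We assume that $\eta$ and $\partial\eta/\partial\vartheta$ are jointly continuous and that $\eta(\cdot,\theta)$ is not constant.

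A design $\xi$ is a finitely supported probability measure on $\mathcal Z$. Its information matrix is
$$M(\xi)=\int g(z)g(z)^T\,d\xi(z),\qquad g(z)=\frac{\partial\eta}{\partial\vartheta}(z,\theta).$$
The information matrices form a compact convex set. We may assume that $g(\mathcal Z)$ spans $\mathbb R^m$, since otherwise $\mathbb R^m$ can be replaced by this span.

### 2.1 Effective doses as a target of estimation

For $0<p<100$ put
$$\lambda_p(\vartheta)=\Bigl(1-\frac p{100}\Bigr)\min_{\mathcal Z}\eta(\cdot,\vartheta)+\frac p{100}\max_{\mathcal Z}\eta(\cdot,\vartheta),\qquad \mathrm{MED}_p(\vartheta)=\{z\in\mathcal Z:\eta(z,\vartheta)=\lambda_p(\vartheta)\}.$$
Fix finitely many levels $p$ and a probability measure $\mu$ on the union of the sets $\mathrm{MED}_p(\theta)$. Let $\mathcal S$ be the support of $\mu$.

A *target* is a function $\tau(z,\vartheta)$, continuous in $z\in\mathcal S$, such that
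$$\sup_{z\in\mathcal S}\bigl|\tau(z,\vartheta)-\tau(z,\theta)-h(z)^T(\vartheta-\theta)\bigr|=o(|\vartheta-\theta|)\tag{1}$$
for a continuous $h:\mathcal S\to\mathbb R^m$. We exclude the trivial case $h\equiv0$.

Schürmeyer et al. (2025) use the *effect target* $\tau=\eta$, for which $h=g$. They regard a direct criterion for the MED sets as unavailable because these sets depend on the fitted surface. However, the delta-method argument for a single effective dose (see Bretz et al., 2010) can be applied along every ray of constant mixing ratio.

**Proposition 1.** *Let $\eta(\cdot,\theta)$ have a unique minimizer $z_-$ and a unique maximizer $z_+$ in $\mathcal Z$. Suppose that $\eta(e^sz,\vartheta)$ and its first derivatives in $(s,\vartheta)$ are defined and jointly continuous for $z\in\mathcal S$ and $(s,\vartheta)$ near $(0,\theta)$. Suppose also that*
$$\kappa(z)=\frac{\partial}{\partial s}\eta(e^sz,\theta)\Big|_{s=0}\ne0\qquad(z\in\mathcal S).$$
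*For $z\in\mathcal S\cap\mathrm{MED}_p(\theta)$ and $\vartheta$ near $\theta$, the equation $\eta(e^sz,\vartheta)=\lambda_p(\vartheta)$ then has a unique solution $s=\tau(z,\vartheta)$ near zero. It satisfies (1) with*
$$h(z)=-\frac1{\kappa(z)}\Bigl[g(z)-\Bigl(1-\frac p{100}\Bigr)g(z_-)-\frac p{100}\,g(z_+)\Bigr].\tag{2}$$

We call this the *dose target*. A band for it is a band around the contour line, measured in log-dose along rays, and it does not depend on the dose units. At the upper edges of $\mathcal Z$ the contour is continued by the model formula. Only radial derivatives are needed, so Hill coefficients below one are allowed.

### 2.2 Simultaneous confidence bands

Let the columns of $B\in\mathbb R^{m\times r}$ be an orthonormal basis of the span of $h(\mathcal S)$, and write $h(z)=Bb(z)$. A design is *feasible* if $\operatorname{range}B\subseteq\operatorname{range}M(\xi)$. In that case put
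$$C=C(\xi)=(B^TM(\xi)^-B)^{-1},\qquad \varphi(z)=h(z)^TM(\xi)^-h(z)=b(z)^TC^{-1}b(z).$$
Let $P_C$ be the law of $X\sim\mathcal N(0,C^{-1})$.

The normalized estimation error $\sqrt N(\hat\tau-\tau)/\sigma$ has the limit $b(\cdot)^TX$. This holds for maximum likelihood under the usual regularity conditions when $M(\xi)$ is nonsingular. For every feasible design it holds for the local estimator in Appendix A.4.

A *band* is a continuous function $w:\mathcal S\to[0,\infty)$, representing $\hat\tau\pm\sigma w/\sqrt N$. In the limit, coverage is the event that $X$ lies in the compact symmetric convex set
$$K_w=\{x\in\mathbb R^r:|b(z)^Tx|\le w(z)\text{ for all }z\in\mathcal S\}.$$
For $0<\alpha<1$, we call $w$ *valid for $C$* if $P_C(K_w)\ge1-\alpha$. We write $F$ for the distribution function of $|\mathcal N(0,1)|$ and put $k_\alpha=F^{-1}(1-\alpha)$.

## 3 Optimal design theory for simultaneous confidence bands

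For $f\ge0$ let $\|f\|_q=(\int f^q\,d\mu)^{1/q}$, with the usual limits
$$\|f\|_0=\exp\int\log f\,d\mu,\qquad \|f\|_\infty=\max_{\mathcal S}f.$$
When $q=0$, we assume that $h$ has no zero on $\mathcal S$.

**Definition 2.** For a feasible design and $0<\alpha<1$, let
$$\phi_{q,\alpha}(\xi)=k_\alpha^{-2}\inf\bigl\{\|w^2\|_q:\ w\text{ is valid for }C(\xi)\bigr\},\qquad \phi_{q,0}(\xi)=\|\varphi\|_q.\tag{3}$$
A band attaining the infimum is an *optimal band* for $\xi$. Infeasible designs receive the value $\infty$. A design minimizing $\phi_{q,\alpha}$ is called *locally $\mathrm{MED}_{q,\alpha}$-optimal*.

The choices $q=1/2$, $1$ and $\infty$ minimize the mean, root mean square and maximal width. In particular, $k_\alpha\phi_{\infty,\alpha}^{1/2}$ is the $(1-\alpha)$-quantile of $\max_{z}|b(z)^TX|$.

Every valid band has pointwise coverage at least $1-\alpha$, so $w^2\ge k_\alpha^2\varphi$. Scheffé's band $w^2=\chi^2_{r,1-\alpha}\varphi$ is valid. Hence
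$$\phi_{q,0}\le\phi_{q,\alpha}\le\frac{\chi^2_{r,1-\alpha}}{\chi^2_{1,1-\alpha}}\,\phi_{q,0}.\tag{4}$$
The ratio of quantiles tends to one as $\alpha\to0$. Thus the criterion of Schürmeyer et al. (2025), which is $\phi_{q,0}$ with $h=g$, is a boundary case of (3).

The equivalence theorem uses the *weight matrices* of a feasible design. For $\alpha>0$, take an optimal band $w$ and set
$$W=\frac{C-C\Sigma C}{r-\operatorname{tr}(C\Sigma)},\qquad \Sigma=\operatorname{Cov}(X\mid X\in K_w).\tag{5}$$
For $\alpha=0$, set
$$W=\int\frac{b(z)b(z)^T}{\varphi(z)}\,d\nu(z).\tag{6}$$
If $q<\infty$, then $\nu$ is the probability measure proportional to $\varphi^q\,d\mu$. If $q=\infty$, then $\nu$ is any probability measure on the maximizers of $\varphi$ in $\mathcal S$. In all cases $\operatorname{tr}(WC^{-1})=1$.

**Theorem 3.** *Let $q\in[0,\infty]$ and $\alpha\in[0,1)$.*

1. *The function $1/\phi_{q,\alpha}$ is concave in the design, and an optimal design exists.*
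2. *If $\alpha>0$, every feasible design has an optimal band. The matrix (5) is positive definite and does not depend on which optimal band is chosen. All optimal designs have the same matrix $C$.*
3. *A feasible design $\xi^*$ is locally $\mathrm{MED}_{q,\alpha}$-optimal if and only if there are a generalized inverse $G$ of $M(\xi^*)$ and a weight matrix $W$ of $\xi^*$ such that*
$$\psi(z):=g(z)^TG^TB\,W\,B^TG\,g(z)\le1\qquad\text{for all }z\in\mathcal Z.\tag{7}$$
*In that case $\psi=1$ on the support of $\xi^*$.*

**Remark 4.** For $\alpha=0$, $h=g$ and $1\le q<\infty$, condition (7) reads
$$\int\varphi(y)^{q-1}\bigl(g(y)^TGg(z)\bigr)^2\,d\mu(y)\le\phi_{q,0}(\xi^*)^q.$$
Since $g(y)^TG^TM(\xi^*)=g(y)^T$ on $\mathcal S$, this gives both parts of Theorem 3 of Schürmeyer et al. (2025), with $\mu$ normalized. They require estimability on the whole contour rather than on $\mathcal S$. This does not affect the optimality of a design in their class, since any better design could be mixed with it.

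For $\alpha>0$, $r=m$ and $B=I$, condition (7) becomes
$$\operatorname{Var}\bigl(g(z)^TX\bigr)-\operatorname{Var}\bigl(g(z)^TX\mid X\in K_w\bigr)\le m-\operatorname{tr}\bigl(M(\xi^*)\Sigma\bigr).$$
Observations therefore belong where conditioning on coverage reduces the prediction variance most. If $q=\infty$ and $\alpha\to1$, then $\Sigma\to0$ and the Kiefer–Wolfowitz condition for D-optimality appears. The same conditional covariance characterizes the maximal Gaussian measure position of a convex body (Bobkov, 2011).

Let $\phi^*_{q,\alpha}=\inf_\xi\phi_{q,\alpha}(\xi)$, and define the efficiency $\operatorname{eff}_{q,\alpha}(\xi)=\phi^*_{q,\alpha}/\phi_{q,\alpha}(\xi)$.

**Corollary 5.** *For every feasible design $\xi$ and every choice of its $G$ and $W$,*
$$\operatorname{eff}_{q,\alpha}(\xi)\ge\frac1{\max_{\mathcal Z}\psi}.$$
*Moreover, if $\alpha>0$ and $\xi_0$ is $\mathrm{MED}_{q,0}$-optimal for the same target, then*
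$$\operatorname{eff}_{q,\alpha}(\xi_0)\ge\chi^2_{1,1-\alpha}/\chi^2_{r,1-\alpha}.$$

The first bound has the form familiar from concave homogeneous criteria. It is always positive, and it is never below the bound $2-\max\psi$ that convexity alone gives.

The range of $q$ in Theorem 3 cannot be enlarged.

**Proposition 6.** *For every $q<0$ there is a linear response surface model in which $\phi_{q,\alpha}$ is not even quasi-convex in the design for $\alpha$ sufficiently close to one.*

Criterion (3) refers to fixed designs and to bands centered at an efficient estimator. The next theorem shows that nothing is lost asymptotically by these restrictions.

A *procedure* may choose each $z_i$ using earlier observations and independent randomization. It may also use $\theta$ and $\sigma$. After $N$ observations it reports a continuous center $\hat\tau_N$ and a band $\hat w_N$, both arbitrary measurable functions of the data. Put $\theta_{N,u}=\theta+\sigma u/\sqrt N$. Call $a>0$ *attainable* if some sequence of procedures always satisfies $\|\hat w_N^2\|_q\le k_\alpha^2a$ and, for every $u\in\mathbb R^m$,
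$$\liminf_{N\to\infty}\ \mathbb P_{\theta_{N,u}}\Bigl(|\hat\tau_N(z)-\tau(z,\theta_{N,u})|\le\frac{\sigma\hat w_N(z)}{\sqrt N}\ \text{ for all }z\in\mathcal S\Bigr)\ge1-\alpha.\tag{8}$$

**Theorem 7.** *For $q\in[0,\infty]$ and $0<\alpha<1$, the infimum of the attainable values is $\phi^*_{q,\alpha}$.*

## 4 Case study

The choice of target can matter much more than the choice of $q$. Consider the six-parameter Emax interaction model
$$\eta((c,d),\vartheta)=\vartheta_0+\eta_1(c)+\eta_2(d)+\gamma\,\eta_1(c)\eta_2(d),\qquad \eta_j(x)=\frac{E_jx}{\mathrm{ED}_j+x}.$$
All six parameters are unknown. At the planning value, let $\gamma=0$, $E_1=E_2>0$ and $\mathrm{ED}_1=\mathrm{ED}_2>0$. Let $c_{\max}=d_{\max}$, and let $\mu$ be supported on at least three points of $\mathrm{MED}_{50}(\theta)$. The assumptions of Proposition 1 hold.

**Proposition 8.** *Let $\alpha\in[0,1)$.*

1. *For the effect target and $0\le q<\infty$, every optimal design is supported on $\mathrm{MED}_{50}(\theta)$. Each such design has efficiency zero for the dose target.*
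2. *Suppose that $\mu$ is invariant under exchanging the drugs. For the dose target and every $q\in[0,\infty]$, there is an optimal design supported on the four corners of $\mathcal Z$ and the point $(c_0,c_0)$, where $\eta_1(c_0)=\eta_1(c_{\max})/2$.*

Part 1 covers all exponents considered by Schürmeyer et al. (2025). Observations on the contour estimate its height, but they do not reveal what percentage of the maximal effect this height represents. The last two terms of (2) account for this information.

## 5 Discussion and conclusion

The exact width of the best simultaneous band admits the same kind of theory as a classical variance criterion: concavity, an optimality certificate and an efficiency bound. Its minimum is also the best asymptotic width over all sequential procedures. Since $\phi_{q,\alpha}$ is convex, so is any prior average of it, as used in pseudo-Bayesian design.

The results are local and asymptotic. The dose target requires unique extremizers and contours that cross the dose rays transversally. Evaluating (5) requires optimizing a band, unless $q=\infty$, and computing moments of a truncated normal distribution. We have not studied numerical implementation or coverage in small samples.

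## Appendix

### A.1 Gaussian probabilities of bands

**Lemma 9.** *Let $K$ be a symmetric convex body, $C\succ0$, $X\sim P_C$ and $\Sigma=\operatorname{Cov}(X\mid X\in K)$. Then*
$$\nabla_CP_C(K)=\tfrac12P_C(K)\,(C^{-1}-\Sigma)\succ0.$$

*Proof.* The identity follows by differentiating the density. For positivity, change coordinates so that $C=I$, and fix a unit vector $e$.

The conditional density of $e^TX$ is proportional to $f(s)e^{-s^2/2}$, where $f(s)$ is the Gaussian measure of the section of $K$ at height $s$. The function $f$ is even and, by Prékopa's theorem, log-concave. It is therefore nonincreasing in $|s|$. It also has compact support and positive integral. Hence $s^2$ and $f(s)$ have strictly negative covariance under $\mathcal N(0,1)$, which gives $e^T\Sigma e<1$. ∎

For part (ii) of the next lemma, and nowhere else, we use the following result.

**Logarithmic Brunn–Minkowski inequality** (OpenAI, 2026). *If $L_0,L_1\subset\mathbb R^n$ are origin-symmetric convex bodies with support functions $H_0,H_1$, and $0\le t\le1$, then*
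$$\operatorname{vol}\{x:u^Tx\le H_0(u)^{1-t}H_1(u)^t\text{ for all }u\}\ge\operatorname{vol}(L_0)^{1-t}\operatorname{vol}(L_1)^t.\tag{9}$$

**Lemma 10.** *Let $C_0\ne C_1$ be positive definite, $0<t<1$ and $C_t=(1-t)C_0+tC_1$. Let $w_0,w_1$ be bands with $P_{C_i}(K_{w_i})>0$. Then*
$$P_{C_t}(K_{w_t})>P_{C_0}(K_{w_0})^{1-t}P_{C_1}(K_{w_1})^t$$
*holds for (i) $w_t=(1-t)w_0+tw_1$ and for (ii) $w_t=w_0^{1-t}w_1^t$.*

*Proof.* Choose coordinates with $C_0=I$ and $C_1=e^A$, where $A=\operatorname{diag}(a_1,\dots,a_r)\ne0$. Then $e^{tA}\preceq C_t$ and $e^{tA}\ne C_t$. Also, $\log\det e^{tA}$ is linear in $t$. By Lemma 9 it therefore suffices to show
$$Z(t)\ge Z(0)^{1-t}Z(1)^t,\qquad Z(t)=\int_{K_{w_t}}e^{-x^Te^{tA}x/2}\,dx.\tag{10}$$

(i) We use the $L_2$ method of Cordero-Erausquin et al. (2004). Choose a dense sequence $(y_i)$ in $\mathcal S$. Let $\rho\ge0$ be a smooth convex function with bounded second derivative that vanishes exactly on $(-\infty,0]$. Put
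$$U(t,x)=n\sum_{i=1}^n\sum_\pm\rho\bigl(\pm b(y_i)^Tx-w_t(y_i)\bigr),\qquad V(t,x)=U(t,x)+\tfrac12x^Te^{tA}x.$$
The function $U$ is jointly convex and even in $x$. As $n\to\infty$, $e^{-U(t,\cdot)}$ tends to the indicator of $K_{w_t}$. By dominated convergence it is enough to prove that $\ell(t)=\log\int e^{-V(t,x)}dx$ is concave.

A shift of $t$ and a diagonal rescaling of $x$ preserve the form of $V$, so we may compute $\ell''$ at $t=0$. Dots denote derivatives in $t$, and expectations refer to the density proportional to $e^{-V(0,\cdot)}$. We have
$$\ell''(0)=\operatorname{Var}(\dot V)-\mathbb E\ddot V,\qquad \nabla\dot V=\nabla\dot U+Ax,\qquad \ddot V=\ddot U+\tfrac12|Ax|^2.$$

Let $\mathcal L=\Delta-\nabla V^T\nabla$. The functions $\mathcal Lf$ with $f\in C_c^\infty$ are dense among square-integrable functions of mean zero (Cordero-Erausquin et al., 2004). Since $V$ and $\dot V$ are even, integration by parts gives
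$$\operatorname{Var}(\dot V)=\sup_{f\in C_c^\infty,\ f\text{ even}}\mathbb E\bigl[2\nabla\dot V^T\nabla f-(\mathcal Lf)^2\bigr].$$

Since $\nabla^2V\succeq I$, the Poincaré inequality $\operatorname{Var}(v)\le\mathbb E|\nabla v|^2$ holds (Brascamp and Lieb, 1976). We apply it to the odd functions $\partial_jf$. Together with Bochner's identity, this yields
$$\mathbb E(\mathcal Lf)^2=\mathbb E\bigl[\|\nabla^2f\|_{\mathrm{HS}}^2+\nabla f^T\nabla^2V\,\nabla f\bigr]\ge\mathbb E\bigl[2|\nabla f|^2+\nabla f^T\nabla^2U\,\nabla f\bigr].$$

For every vector $y$, joint convexity of $U$ and completion of a square give
$$2\nabla\dot U^Ty-y^T\nabla^2U\,y\le\ddot U,\qquad 2(Ax)^Ty-2|y|^2\le\tfrac12|Ax|^2.$$
Adding these inequalities at $y=\nabla f$ shows $\operatorname{Var}(\dot V)\le\mathbb E\ddot V$, as required.

(ii) Define the symmetric convex sets
$$L_t=\bigl\{(x,y_1,\dots,y_r)\in K_{w_t}\times(\mathbb R^n)^r:\ x_j^2+|y_j|^2\le ne^{-ta_j}\text{ for all }j\bigr\}.$$
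Each $L_t$ is an intersection of slabs whose normals do not depend on $t$. Their half-widths are weighted geometric means of the half-widths at $0$ and $1$. Thus $L_t$ contains the set on the left of (9). Moreover,
$$\operatorname{vol}(L_t)=c_n\,e^{-nt\operatorname{tr}(A)/2}\int_{K_{w_t}}\prod_{j=1}^r\Bigl(1-\frac{e^{ta_j}x_j^2}{n}\Bigr)_+^{n/2}dx,$$
with $c_n$ independent of $t$. The prefactors cancel in (9), and letting $n\to\infty$ gives (10). ∎

### A.2 The criterion as a function of the information

**Lemma 11.** *Let $c>0$, and let $f_n$ be continuous functions on $\mathcal S$ with $f_n\ge c|b|^2$ and $f_n\ge(x_n^Tb)^2$. If $\|f_n\|_q$ is bounded, then so is $(x_n)$.*

*Proof.* Otherwise, along a subsequence, $|x_n|\to\infty$ and $x_n/|x_n|\to e$. Then $f_n\to\infty$ on $\{e^Tb\ne0\}$. This set is nonempty and open in $\mathcal S$, so it has positive $\mu$-measure.

For $0<q<\infty$, Fatou's lemma gives a contradiction, and the case $q=\infty$ is immediate. For $q=0$, apply Fatou's lemma to $\log f_n$, which is uniformly bounded below. ∎

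The criterion (3) makes sense for every $C\succ0$. Write $J(C)=1/\phi_{q,\alpha}$. By (4), $J$ is finite and positive.

**Lemma 12.** *For $\alpha>0$, an optimal band exists for every $C\succ0$. For all $\alpha\in[0,1)$, the function $J$ is concave and homogeneous of degree one. Its supergradients at $C$ are exactly the matrices $J(C)D$, where $D=C^{-1}WC^{-1}$ and $W$ is a weight matrix. If $\alpha>0$, then $W$ is unique and positive definite, and*
$$J\bigl((1-t)C_0+tC_1\bigr)>\min\{J(C_0),J(C_1)\}\qquad(C_0\ne C_1,\ 0<t<1).\tag{11}$$

*Proof.* Homogeneity is clear for $\alpha=0$. For $\alpha>0$ it follows from $P_{sC}(K_w)=P_C(K_{\sqrt s\,w})$.

A positive, homogeneous, quasi-concave function is concave. Indeed, applying quasi-concavity to $C_i/J(C_i)$, with weights proportional to $J(C_i)$, gives $J(C_0+C_1)\ge J(C_0)+J(C_1)$.

*The case $\alpha=0$.* If $b(z)\ne0$, then $1/\varphi(z)=\min\{x^TCx:b(z)^Tx=1\}$ is concave in $C$. Hence $\varphi(z)$ is log-convex, and by Hölder's inequality so is $\|\varphi\|_q$. Thus $J$ is quasi-concave.

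The gradient of $\varphi(z)$ is $-C^{-1}b(z)b(z)^TC^{-1}$. For $q<\infty$, differentiation under the integral gives (6). For $q=\infty$, the subdifferential of the maximum is the convex hull of the gradients at the maximizers, which again gives (6).

From now on let $\alpha>0$.

*Existence of an optimal band.* Take a minimizing sequence of valid bands $w_n$. We may replace $w_n(z)$ by $\max_{x\in K_{w_n}}b(z)^Tx$, since this does not increase the band and does not change $K_{w_n}$.

Now $w_n^2\ge k_\alpha^2\varphi$, and $w_n^2\ge(x^Tb)^2$ for all $x\in K_{w_n}$. By Lemma 11 the sets $K_{w_n}$ are uniformly bounded. By Blaschke's selection theorem, a subsequence converges to a symmetric compact convex set $K$, and $P_C(K)\ge1-\alpha$.

Along this subsequence, $w_n$ converges uniformly to $w=\max_{x\in K}b^Tx$. This band is valid because $K\subseteq K_w$. Also $\|w_n^2\|_q\to\|w^2\|_q$, where for $q=0$ we use the uniform positive lower bound. Thus $w$ is optimal. Every optimal band has coverage exactly $1-\alpha$, since otherwise it could be scaled down.

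*Concavity.* Let $w_i$ be optimal for $C_i$. Let $w_t$ be their weighted arithmetic mean if $q\ge1/2$, and their weighted geometric mean otherwise. Minkowski's or Hölder's inequality gives
$$\|w_t^2\|_q\le\max_i\|w_i^2\|_q.$$
By Lemma 10, $P_{C_t}(K_{w_t})>1-\alpha$, so $sw_t$ is valid for some $s<1$. This proves (11), and concavity follows.

*Supergradients.* Fix $C$ and any optimal band $w$. By Lemma 9 and the implicit function theorem, the equation
$$P_{C'/s}(K_w)=1-\alpha$$
defines a smooth function $s(C')$ near $C$, with
$$s(C)=1,\qquad \nabla s(C)=\frac{C^{-1}-\Sigma}{r-\operatorname{tr}(C\Sigma)}=C^{-1}WC^{-1}\succ0.$$
The band $w/\sqrt{s(C')}$ is valid for $C'$. Hence $J(C')\ge s(C')J(C)$, with equality at $C'=C$. Every supergradient of $J$ at $C$ must therefore equal $J(C)\nabla s(C)$. Supergradients exist by concavity, so this matrix does not depend on $w$. ∎

Since $\operatorname{tr}(DC)=1$, the supergradient inequality takes the form
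$$J(C')\le J(C)\operatorname{tr}(DC').\tag{12}$$
In particular, $J$ is nondecreasing in the Loewner order. It is strictly increasing if $\alpha>0$ or $q<\infty$, because then $D\succ0$.

### A.3 Proofs of Theorem 3 and Corollary 5

The passage from Lemma 12 to designs follows the duality approach of Pukelsheim (2006). We use these facts from his Chapter 3. For every $M\succeq0$, the Loewner minimum
$$C(M)=\min\{LML^T:LB=I_r\}\tag{13}$$
exists, is concave in $M$, and satisfies $BC(M)B^T\preceq M$. It is positive definite exactly in the feasible case. It then equals $(B^TM^-B)^{-1}$, and the minimum is attained at $L=C(M)B^TG$ for every generalized inverse $G$. It follows that $C'\preceq C(M)$ if and only if $BC'B^T\preceq M$.

*Parts 1 and 2.* Concavity in the design follows from Lemma 12, monotonicity of $J$ and concavity of (13). Mixtures with an infeasible design are covered by monotonicity and homogeneity.

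For existence, take a minimizing sequence of feasible designs, with matrices $M_n$ and $C_n$. Put $\Lambda=\max_{\mathcal Z}|g|^2$. Then $C_n\preceq B^TM_nB\preceq\Lambda I$, so
$$\varphi_n\ge|b|^2/\Lambda,\qquad \varphi_n\ge(e_n^Tb)^2/\lambda_{\min}(C_n),$$
where $e_n$ is a unit eigenvector for the smallest eigenvalue. By (4) and Lemma 11, $\lambda_{\min}(C_n)$ is bounded away from zero.

Along a subsequence, $M_n\to M$ and $C_n\to C\succ0$, with $BCB^T\preceq M$. Thus $C(M)\succeq C$. By continuity and monotonicity of $J$, a design with information matrix $M$ is optimal.

If $\alpha>0$ and two optimal designs had different matrices $C$, their mixture would be better by (11). The other assertions of part 2 are contained in Lemma 12.

*Sufficiency in part 3, and Corollary 5.* Fix a feasible $\xi$ with matrices $C$, $G$ and $W$. Put $D=C^{-1}WC^{-1}$ and $L=CB^TG$. For every feasible $\xi'$, (12) and (13) give
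$$\frac{\phi_{q,\alpha}(\xi)}{\phi_{q,\alpha}(\xi')}\le\operatorname{tr}\bigl(DC(\xi')\bigr)\le\operatorname{tr}\bigl(DLM(\xi')L^T\bigr)=\int\psi\,d\xi'\le\max_{\mathcal Z}\psi.$$
This proves sufficiency and the first efficiency bound. Moreover, $\int\psi\,d\xi=\operatorname{tr}(DC)=1$, so (7) forces equality on the support. The second efficiency bound follows from (4).

*Necessity in part 3.* Let $\xi^*$ be optimal, with matrices $M$ and $C$. Then $C$ maximizes $J$ over the convex set
$$\{C'\succ0:BC'B^T\preceq M(\xi')\text{ for some design }\xi'\}.$$
By the optimality condition for concave maximization, there is a supergradient $J(C)D$ with $\operatorname{tr}(D(C'-C))\le0$ on this set. By Lemma 12, $D=C^{-1}WC^{-1}$ for a weight matrix $W$.

Thus $\operatorname{tr}(DC(M'))\le1$ for every feasible information matrix $M'$. The same holds for infeasible $M'$, because $(1-\epsilon)M'+\epsilon M$ is feasible and its matrix (13) dominates $(1-\epsilon)C(M')$.

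The function $\operatorname{tr}(DLM'L^T)$ is convex in $L$ and linear in $M'$, and $M'$ ranges over a compact convex set. The minimax theorem gives
$$\inf_{LB=I}\ \max_{z\in\mathcal Z}|D^{1/2}Lg(z)|^2=\max_{M'}\ \min_{LB=I}\operatorname{tr}(DLM'L^T)\le1.$$
The infimum is attained, since $D^{1/2}L$ ranges over an affine space and $A\mapsto\max_z|Ag(z)|$ is a norm.

Let $L$ be a minimizer and put $L_0=CB^TM^+$, where $M^+$ is the Moore–Penrose inverse. Since $(L-L_0)ML_0^T=(L-L_0)BC=0$,
$$1\ge\operatorname{tr}(DLML^T)=1+\operatorname{tr}\bigl(D(L-L_0)M(L-L_0)^T\bigr).$$
Hence $D^{1/2}(L-L_0)M=0$. Define
$$G=M^++BC^{-1}(L-L_0)(I-MM^+).$$
Then $MGM=M$ and $D^{1/2}CB^TG=D^{1/2}L$. Therefore $\psi(z)=|D^{1/2}Lg(z)|^2\le1$. ∎

### A.4 Proof of Theorem 7

*Every $a>\phi^*_{q,\alpha}$ is attainable.* Choose a feasible design $\xi$, a valid band $w$ and $\delta>0$ such that $\|(w+\delta)^2\|_q\le k_\alpha^2a$. Round $\xi$ to exact designs $\xi_N\to\xi$ with the same support. Report $\hat w_N=w+\delta$ and
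$$\hat\tau_N(z)=\tau(z,\theta)+h(z)^TM(\xi_N)^+\frac1N\sum_{i=1}^Ng(z_i)\bigl(Y_i-\eta(z_i,\theta)\bigr).$$
The range of $M(\xi_N)$ is fixed, so $M(\xi_N)^+\to M(\xi)^+$. Under $\theta_{N,u}$, expansion (1) gives
$$\sqrt N\bigl(\hat\tau_N-\tau(\cdot,\theta_{N,u})\bigr)/\sigma=b^TX_N+o(1),\qquad X_N\sim P_{C(\xi_N)}.$$
The remainder is deterministic and uniform on $\mathcal S$. The coverage is thus eventually at least $P_{C(\xi_N)}(K_w)$, which proves (8).

*No $a<\phi^*_{q,\alpha}$ is attainable.* We use the Bayesian argument of local asymptotic minimax theory (Hájek, 1972). Suppose that $a$ is attainable. Choose $\epsilon>0$ with $(1+\epsilon)^2a<\phi^*_{q,\alpha}$, and put
$$\beta=F\bigl(k_\alpha/\sqrt{1+\epsilon}\bigr)<1-\alpha.$$

Run the same procedures in the linear model with mean $\eta(z,\theta)+\sigma g(z)^Tu/\sqrt N$. For fixed $u$, the chain rule bounds the Kullback–Leibler divergence between the two laws of the data by
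$$\frac N{2\sigma^2}\sup_{z\in\mathcal Z}\bigl|\eta(z,\theta_{N,u})-\eta(z,\theta)-\sigma g(z)^Tu/\sqrt N\bigr|^2\longrightarrow0.$$
Their total variation distance therefore tends to zero.

For $\delta>0$, to be fixed below, set $v=\hat w_N+\delta$ and $T_N=\sqrt N(\hat\tau_N-\tau(\cdot,\theta))/\sigma$. By (1) and (8), for each $u$ the event
$$E_N=\{|h^Tu-T_N|\le v\text{ on }\mathcal S\}$$
has probability at least $1-\alpha-o(1)$ in the linear model.

Give $u$ the prior $\mathcal N(0,(\epsilon M_0)^{-1})$, where $M_0$ is a nonsingular information matrix. By Fatou's lemma, the joint probability of $E_N$ has lower limit at least $1-\alpha$. We obtain a contradiction by showing that its posterior probability never exceeds $\beta$.

The allocation rule does not depend on $u$. The posterior is therefore normal with precision
$$M(\xi_N)+\epsilon M_0=(1+\epsilon)M(\xi'),$$
where $\xi_N$ is the realized design and $\xi'$ is a feasible design. Write $C'=C(\xi')$.

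Given the data, $E_N$ says that the centered vector $B^Tu-\mathbb E(B^Tu\mid\text{data})$ lies in a convex set $A$ with $(A-A)/2\subseteq K_v$. Centered Gaussian measures are symmetric and log-concave, so the posterior probability is at most $P_{(1+\epsilon)C'}(K_v)$.

Suppose that this exceeds $\beta$. The theorem of Latała and Oleszkiewicz (1999) states that, for a centered Gaussian measure $P$ and a closed symmetric convex set $K$, the equality $P(K)=F(s)$ implies $P(tK)\ge F(ts)$ for $t\ge1$. With $t=\sqrt{1+\epsilon}$, it shows that $(1+\epsilon)v$ is valid for $C'$. Consequently
$$\|(\hat w_N+\delta)^2\|_q\ge\frac{k_\alpha^2\phi^*_{q,\alpha}}{(1+\epsilon)^2}>k_\alpha^2a\ge\|\hat w_N^2\|_q.\tag{14}$$

This is impossible for a sufficiently small $\delta$ that depends neither on $N$ nor on the data:

- If $q\ge1/2$, then $\|\hat w_N+\delta\|_{2q}\le\|\hat w_N\|_{2q}+\delta$.
- If $0<q<1/2$, then $(\hat w_N+\delta)^{2q}\le\hat w_N^{2q}+\delta^{2q}$.
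- If $q=0$, validity gives $v\ge v_0:=k_\alpha\min_{\mathcal S}|h|/((1+\epsilon)\max_{\mathcal Z}|g|)>0$. Hence $\hat w_N\ge(1-\delta/v_0)v$.

In each case the fixed gap in (14) cannot be bridged. ∎

### A.5 Proofs of Propositions 1, 6 and 8

*Proof of Proposition 1.* As $\vartheta\to\theta$, any maximizers $z_\vartheta$ of $\eta(\cdot,\vartheta)$ tend to $z_+$. The change of the maximum lies between $\eta(z_+,\vartheta)-\eta(z_+,\theta)$ and $\eta(z_\vartheta,\vartheta)-\eta(z_\vartheta,\theta)$. The maximum is therefore differentiable at $\theta$ with gradient $g(z_+)$. Likewise, the minimum has gradient $g(z_-)$.

By compactness, $|\partial_s\eta(e^sz,\vartheta)|$ is bounded away from zero near $(0,\theta)$, uniformly in $z$. Also, $\eta(z,\vartheta)-\lambda_p(\vartheta)=O(|\vartheta-\theta|)$ uniformly. Hence there is a unique small root $s$, it is continuous in $z$, and $s=O(|\vartheta-\theta|)$ uniformly. Taylor expansion gives
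$$0=\kappa(z)s+\bigl(g(z)-\nabla\lambda_p(\theta)\bigr)^T(\vartheta-\theta)+o(|\vartheta-\theta|),$$
which is (1) with (2). Contours of different levels are disjoint compact sets, so $h$ is continuous. ∎

*Proof of Proposition 6.* Take $\eta=\vartheta_1c+\vartheta_2d$ on $[0,1]^2$, with $\theta=(1,1)$ and the effect target. Let $\mu$ be uniform on the two endpoints $(1,0)$ and $(0,1)$ of $\mathrm{MED}_{50}(\theta)$. Consider designs with weights $\omega_1,\omega_2>0$ at these points.

The band $w_i=a_i/\sqrt{\omega_i}$ is valid exactly when $F(a_1)F(a_2)\ge1-\alpha$. Thus
$$\phi_{q,\alpha}^{\,q}=\frac12\sup\sum_{i=1}^2\bigl(\omega_ik_\alpha^2/a_i^2\bigr)^{|q|},$$
with the supremum taken over these pairs.

Both $a_i$ are at least $k_\alpha$, and one of them is at least $F^{-1}(\sqrt{1-\alpha})$. As $\alpha\to1$, the ratio $k_\alpha/F^{-1}(\sqrt{1-\alpha})$ tends to zero. Conversely, either $a_i$ can approach $k_\alpha$ while the other tends to infinity. Therefore
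$$1/\phi_{q,\alpha}\longrightarrow2^{1/q}\max(\omega_1,\omega_2).$$
For $\alpha$ near one, the design $(\frac12,\frac12)$ is thus worse than both $(\frac14,\frac34)$ and $(\frac34,\frac14)$. ∎

*Proof of Proposition 8.* Use the coordinates
$$s=\frac{\eta_1(c)-\eta_2(d)}{\eta_1(c_{\max})},\qquad t=\frac{\eta_1(c)+\eta_2(d)}{\eta_1(c_{\max})}-1,$$
evaluated at the planning value. Then $\mathcal Z=\{|s|+|t|\le1\}$, $\mathrm{MED}_{50}(\theta)=\{t=0\}$ and $z_\pm=(0,\pm1)$.

The parameter derivatives of $\eta_j$ span $\{\eta_j,\eta_j^2\}$. Hence the functions $f=g^Tu$ are exactly the polynomials of degree at most two in $(s,t)$. By (13),
$$x^TC(\xi)x=\min\Bigl\{\int(g^Tu)^2\,d\xi:\ B^Tu=x\Bigr\}.\tag{15}$$
For the dose target, $-\kappa(z)h(z)^Tu$ at $z=(s,0)$ equals
$$f(s,0)-\tfrac12\bigl(f(0,1)+f(0,-1)\bigr).\tag{16}$$

*Part 1.* For the effect target, the constraint in (15) fixes $f$ on $\mathcal S$. As $\mathcal S$ has at least three points, this is the same as fixing $f(\cdot,0)$.

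Let $\xi$ be optimal, and let $\xi'$ be its image under $(s,t)\mapsto(s,0)$. Choosing $f$ independent of $t$ in (15) shows $C(\xi)\preceq C(\xi')$. If $\int t^2d\xi>0$, then $f=1-\epsilon t^2$ has $\int f^2d\xi<1$ for small $\epsilon>0$, so $C(\xi)\ne C(\xi')$. Strict monotonicity of $J$ would then contradict optimality.

Thus $\xi$ is supported on $\{t=0\}$. The polynomial $t^2$ vanishes on this support but gives the value $-1$ in (16). Hence $\xi$ is infeasible for the dose target.

*Part 2.* The reflections $s\mapsto-s$ and $t\mapsto-t$ preserve $\mathcal Z$ and the space of quadratic polynomials. The second fixes each functional (16). The first permutes these functionals and preserves $\kappa$ and $\mu$. The criterion is therefore invariant under both. By Theorem 3, averaging gives an optimal design invariant under both reflections.

For such a design, the information matrix is block diagonal with respect to $(1,s^2,t^2)$, $s$, $t$ and $st$. The functionals (16) involve only the coefficients of $s$, $s^2$ and $t^2$. By (15), $C$ is a nondecreasing function of the first two blocks alone.

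Redistribute the mass at each point $(s,t)$ as follows. Send the fraction $s^2/2$ to each of $(\pm1,0)$, the fraction $t^2/2$ to each of $(0,\pm1)$, and the rest to $(0,0)$. The new design is again invariant. The conditional mean of $(1,s^2,t^2)$, given the original point, is unchanged. By Jensen's inequality the first block does not decrease, and the second block stays the same.

The new design is therefore optimal. Its five points correspond to the corners of the dose rectangle and to $(c_0,c_0)$. ∎
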